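# Sharp estimates for the Lebesgue constants of arbitrary Vilenkin systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tephnadze recently proved that the Lebesgue constants of every Vilenkin system satisfy $\frac1{384\pi}V_{\log}(n)\le L_n\le\frac72V_{\log}(n)$, where $V_{\log}$ is a logarithmic digit variation. We show that the best possible constants are $\frac{5(1+\sqrt2)}{14(2+\log3)}$ and $\frac{\pi+4}{\pi\log3}$. More generally, we determine all universal linear bounds for $L_n$ in terms of the two summands of $V_{\log}$. We also prove the sharp bound $L_n\le1+\frac{\log n}{\sqrt3\log3}$ and a weak type $(1,1)$ inequality for $\sup_n|S_nf|/L_n$ with an absolute constant.

## 1. Introduction

Let $\mathbf m=(m_0,m_1,\dots)$ be any sequence of integers $m_j\ge2$, bounded or not. Let $G=\prod_j\mathbb Z_{m_j}$, with Haar probability measure $\mu$. Put $M_0=1$ and $M_{j+1}=m_jM_j$, and write $n=\sum_jn_jM_j$ with $0\le n_j<m_j$. As usual,
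$$r_j(x)=e^{2\pi ix_j/m_j},\quad \psi_n=\prod_jr_j^{n_j},\quad D_n=\sum_{k<n}\psi_k,\quad S_nf=f*D_n,\quad L_n=\|D_n\|_1 .$$
A *run* of $n$ is a maximal interval of indices $j$ with $n_j\ne0$. Let $v(n)$ be twice the number of runs, and put
$$d_j=\min\{n_j+1,\ m_j-n_j-1\},\qquad W(n)=\sum_{n_j\ne0}\log(1+d_j),\qquad V_{\log}=v+W .$$

### Previous results

For the Walsh system ($m_j\equiv2$, so $W=0$), Malykhin, Telyakovskii and Kholshchevnikova [5] proved $(v(n)+1)/3\le L_n<v(n)$, with sharp factors $1/3$ and $1$. For this system one also has $L_n\le1+\frac{\log n}{3\log2}$, with the optimal coefficient of $\log n$; see Fine [4], Béjian and Faure [1], and Dick and Pillichshammer [3].

For bounded Vilenkin systems, Blahota, Persson and Tephnadze [2] gave two-sided estimates that depend on $\sup_jm_j$. Pečenković [6] gave an explicit formula for $L_n$ in terms of exponential sums.

For arbitrary Vilenkin systems, the best estimate known to us is Tephnadze's [9]:
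$$\tfrac1{384\pi}V_{\log}(n)\le L_n\le\tfrac72V_{\log}(n).\tag{1}$$
He deduced that $L_n\le C\log(n+1)$ with an absolute constant $C$. He also showed that
$$S^*_Kf=\sup\{|S_nf|:V_{\log}(n)\le K\}$$
has weak type $(1,1)$. His proof gives a constant of order $Ke^K$.

### New results

Put
$$\kappa=\frac{5(1+\sqrt2)}{14}=0.8622\ldots,\qquad \beta=\frac{\pi+4}{\pi\log3}=2.0691\ldots$$

**Theorem 1.** *Let $a,b\in\mathbb R$.*

*(i) The inequality $L_n\ge a\,v(n)+b\,W(n)$ holds for all Vilenkin systems and all $n\ge1$ if and only if*
$$a\le\tfrac13,\qquad b\le\tfrac1\pi,\qquad 2a+b\log3\le\kappa.\tag{2}$$

*(ii) The inequality $L_n\le a\,v(n)+b\,W(n)$ holds for all Vilenkin systems and all $n\ge1$ if and only if $a\ge1$ and $b\ge\beta$.*

*In particular, taking $a=b$,*
$$\boxed{\ \frac{5(1+\sqrt2)}{14(2+\log3)}\,V_{\log}(n)\ \le\ L_n\ \le\ \frac{\pi+4}{\pi\log3}\,V_{\log}(n)\ }$$
*and both constants are best possible.*

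The lower constant is $0.2782\ldots$, compared with $0.0008\ldots$ in (1). The ratio of the two constants drops from more than $4222$ to its optimal value $7.43\ldots$

We also sharpen the two other results of [9] mentioned above.

**Theorem 2.** *For every Vilenkin system and every $n\ge1$,*
$$L_n\le1+\frac{\log n}{\sqrt3\,\log3}.$$
*Equality holds for $\mathbf m=(2,3,3,3,\dots)$ and every $n=3^k$, $k\ge0$.*

**Theorem 3.** *For every Vilenkin system, every $f\in L_1(G)$ and every $u>0$,*
$$\mu\Big\{\sup_{n\ge1}\frac{|S_nf|}{L_n}>u\Big\}\le\frac{9\pi}{u}\|f\|_1 ,$$
*and $S_nf-f=o(L_n)$ almost everywhere. For $K\ge6$, on every Vilenkin group, the best weak type $(1,1)$ constant of $S_K^*$ lies between $(K-6)/24$ and $9K$.*

For the Walsh system, Theorem 3 is essentially classical, and Weisz, Xie and Yang [10] treat general sets of indices. The new point is uniformity over all $\mathbf m$.

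### Method

We start from the digit recursion of [9]. The contribution of a digit depends on the preceding digits, so separate estimates for each digit lose constants. We add correction terms that telescope, as in average-cost dynamic programming, and choose them to be exact on the extremal digit patterns. All decimal inequalities below are evaluations of explicit elementary expressions.

## 2. The contribution of one digit

Fix integers $m\ge2$ and $0\le p\le m-1$, and a number $t\in[0,1]$. Let $\mathbb E$ denote the average over the $m$-th roots of unity $z$. Define
$$P_k(z)=\sum_{s=0}^{k-1}z^s,\qquad Z(z)=P_p(z)+tz^p,\qquad y=\frac{p+t}m,$$
$$A=\mathbb E|Z|,\qquad \Gamma=A-y=\frac1m\sum_{z\ne1}|Z(z)|.$$
We have
$$(1-z)Z(z)=1-(1-t)z^p-tz^{p+1},\tag{3}$$
$$Z(z)=-(1-t)z^p-z^{p+1}P_{m-1-p}(z)\qquad(z^m=1,\ z\ne1).\tag{4}$$
In particular,
$$A-t=2(y-t)\qquad\text{if }p=m-1.\tag{5}$$

Given $n$, put $t_j=(n\bmod M_j)/M_j$. Then $t_0=0$ and $t_{j+1}=(n_j+t_j)/m_j$. Write $Z_j,A_j,\Gamma_j$ for the quantities above at $(m,p,t)=(m_j,n_j,t_j)$. The corresponding value of $y$ is $t_{j+1}$.

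Let $I_j=\{x:x_0=\dots=x_{j-1}=0\}$, so that $D_{M_j}=M_j\mathbf 1_{I_j}$. For $N=n\bmod M_j$ we have
$$D_{n_jM_j+N}=D_{M_j}P_{n_j}(r_j)+r_j^{n_j}D_N .$$
Off $I_j$, this has modulus $|D_N|$. On $I_j$, it equals $M_jZ_j(r_j)$, while $D_N=M_jt_j$. Telescoping gives the recursion of [9], together with its pointwise form:
$$|D_n|=\sum_jD_{M_j}\big(|Z_j(r_j)|-t_j\big),\qquad L_n=\sum_j(A_j-t_j).\tag{6}$$
Zero digits contribute nothing to these sums.

For $0\le k\le m$ put
$$T_m(k)=\frac1m\sum_{\ell=1}^{m-1}\frac{\sin^2(\pi k\ell/m)}{\sin(\pi\ell/m)},\qquad H_k=\frac2\pi\sum_{i=1}^k\frac1{2i-1}.$$
Using $\sin^2(ku)/\sin u=\sum_{i=1}^k\sin((2i-1)u)$ and summing over $\ell$, we get
$$T_m(k)=\frac1m\sum_{i=1}^k\cot\frac{(2i-1)\pi}{2m}.$$
The function $(1/u-\cot u)/u=\sum_{i\ge1}2/(\pi^2i^2-u^2)$ increases on $(0,\pi)$. It tends to $1/3$ at $0$ and equals $4/\pi^2$ at $\pi/2$. Hence
$$T_m(k)\ge H_k-\frac2\pi\Big(\frac km\Big)^2\quad(2k\le m),\qquad T_m(k)\le H_k-\frac\pi6\Big(\frac km\Big)^2\quad(k\le m).\tag{7}$$
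Since $\frac2{2i-1}\le\log\frac i{i-1}$ for $i\ge2$, we also have
$$H_k\le(2+\log k)/\pi\qquad(k\ge1).\tag{8}$$

**Lemma 4.** *Let $p\ge1$ and $q=\min\{p,\,m-1-p\}$. Then:*

*(a) $A\ge1$;*

*(b) $\Gamma\ge(1-t)T_m(p)+tT_m(p+1)\ge T_m(q)$;*

*(c) $A\ge(1+\sqrt2)/2$ if $q\ge2$.*

The constant in (c) is the one in Saeki's theorem on idempotent measures [7].

*Proof.* Part (a) follows from $\mathbb EZ=1$.

For (b), bound the modulus of the right side of (3) below by its real part. At $z=e^{2\pi i\ell/m}$ we have $|1-z|=2\sin(\pi\ell/m)$ and $\operatorname{Re}(1-z^k)=2\sin^2(\pi k\ell/m)$. This gives the first inequality. The second holds because $T_m(k)=T_m(m-k)$, and because $2q+1\le m$ implies $T_m(q+1)\ge T_m(q)$.

For (c), consider
$$Q(\theta)=\frac{\cos\theta+\cos3\theta}2+i\,\frac{3\sin\theta+\sin3\theta}{2\sqrt2}.$$
With $u=\sin^2\theta$,
$$|Q|^2=(1-u)(1-2u)^2+\tfrac u2(3-2u)^2=1-\tfrac u2(1-2u)^2\le1.$$
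For $z=e^{2i\theta}$, the function $R(z)=e^{-i\theta}Q(\theta)$ is a real linear combination of $z^{-2},z^{-1},1,z$. Its last two coefficients are $\frac14+\frac3{4\sqrt2}$ and $\frac14+\frac1{4\sqrt2}$.

Since $2\le p\le m-3$, the average $\mathbb E(Zz^{-k})$ equals $1$ for $k=0,1$ and $0$ for $k=-1,-2$. Thus $A\ge|\mathbb E(Z\overline R)|=(1+\sqrt2)/2$. ∎

## 3. The lower bounds in Theorem 1

Define
$$\lambda=\frac{20-\sqrt2}{35}=0.53102\ldots,\qquad \phi(s)=\lambda s+\big(\tfrac23-\lambda\big)\max\{s-\tfrac12,0\}.$$
The function $\phi$ is increasing and convex, with slope $\lambda$ on $[0,\frac12]$ and slope $\frac23$ on $[\frac12,1]$. Put
$$e_0=\tfrac23,\qquad e_1=0.791,\qquad e_d=\kappa+\frac1\pi\log\frac{1+d}3\quad(d\ge2).$$
Every pair $(a,b)$ satisfying (2) obeys
$$2a+b\log(1+d)\le e_d\qquad(d\ge0).\tag{9}$$
This is immediate for $d\ne1$. For $d=1$, put $\vartheta=\log2/\log3$. Then
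$$2a+b\log2=\vartheta(2a+b\log3)+(1-\vartheta)2a\le\vartheta\kappa+\tfrac23(1-\vartheta)<0.791 .$$

**Proposition 5.** *Let $1\le p\le m-1$ and $d=\min\{p+1,\,m-1-p\}$. Then*
$$A-t+\phi(2t)-\phi(y)\ge e_d\qquad(0\le t\le\tfrac12),\tag{10}$$
$$A-t+\phi(t)-\phi(y)\ge\tfrac1\pi\log(1+d)\qquad(0\le t\le1).\tag{11}$$

*Proof.* Put $\Psi=A-\phi(y)$. Since $\phi(s)\ge\lambda s$, the left sides of (10) and (11) are at least
$$\Psi+(2\lambda-1)t\qquad\text{and}\qquad\Psi-(1-\lambda)t,$$
respectively. For $d\ge1$ we have $e_d-\frac1\pi\log(1+d)>\frac12>1-\lambda$. So, when $d\ge1$, the single bound $\Psi\ge e_d$ implies both assertions. Since $y-\phi(y)$ is increasing,
$$\Psi\ge\Gamma+(1-\lambda)\min\{y,\tfrac12\}.\tag{12}$$

**Case 1: $p=m-1$, so $d=0$.** Here $A-t=2(y-t)$ and $y\ge(1+t)/2\ge t$. Inequality (11) follows because the slopes of $\phi$ are less than $2$.

Since $2y-\phi(y)$ is increasing, the left side of (10) is at least
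$$1-t+\phi(2t)-\phi\big(\tfrac{1+t}2\big)\ \ge\ 1-t+\tfrac23\big(2t-\tfrac{1+t}2\big)=\tfrac23 .$$
Here we used the convexity of $\phi$ and $(1+t)/2\ge\frac12$.

**Case 2: $p=m-2$, so $d=1$.** If $m\ge4$, then $y\ge\frac12$. Lemma 4(b), (7) and (12) give
$$\Psi\ge\frac2\pi\cdot\frac{15}{16}+\frac{1-\lambda}2>0.83>e_1.$$
If $m=3$, put $u=|t-\frac12|$. Then $\min\{y,\frac12\}\ge\frac12-\frac u3$, and Cauchy–Schwarz gives
$$\Gamma=\tfrac23\sqrt{\tfrac34+u^2}\ \ge\ \tfrac{\sqrt5}4+\tfrac u6 .$$
Hence $\Psi\ge\frac{\sqrt5}4+\frac{1-\lambda}2>0.793>e_1$.

**Case 3: $p=1$ and $m\ge4$, so $d=2$.** Here $y=(1+t)/m\le\frac12$, and $\Psi=A-\lambda y=\Gamma+(1-\lambda)y$.

By (7) and $1/\pi<1-\lambda$, we have $T_m(k)+(1-\lambda)k/m\ge H_k$ for $k=1,2$. Lemma 4(b) therefore gives
$$\Psi-(1-\lambda)t\ge(1-t)H_1+t(H_2-1+\lambda)>0.37>\tfrac1\pi\log3 .$$
This proves (11).

For (10), first let $m\ge5$. By Lemma 4(a) and $t\le\frac12$,
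$$\Psi+(2\lambda-1)t\ge1-\lambda\frac{1+t}5+(2\lambda-1)t\ge\frac12+\frac{7\lambda}{10}>0.87>\kappa .$$
If $m=4$, then $A=\frac12(1+\sqrt{1+t^2})$, and
$$\Psi+(2\lambda-1)t=\frac{1+\sqrt{1+t^2}}2-t+\frac\lambda4(7t-1).$$
This function of $t$ is convex. By the choice of $\lambda$, its derivative vanishes at $t=\frac17$. Its minimum is therefore $\frac12+\frac{\sqrt{50}}{14}-\frac17=\kappa=e_2$.

**Case 4: $2\le p\le m-3$.** Let $q=\min\{p,m-1-p\}\ge2$. Since $2\le d\le q+1$, it suffices to prove $\Psi\ge e_{q+1}$.

Put $s=\min\{y,\frac12\}$, so that $q/m\le s\le\frac12$. Lemma 4(b), (7) and (12) give
$$\Psi\ \ge\ H_q-\frac2\pi\Big(\frac qm\Big)^2+(1-\lambda)s\ \ge\ H_q+\Big(1-\lambda-\frac1\pi\Big)s\ \ge\ H_q+0.15\,s.\tag{13}$$
We have $H_5>1.137>1.132>e_6$, and
$$H_{q+1}-H_q=\frac2{\pi(2q+1)}>\frac1\pi\log\frac{q+3}{q+2}=e_{q+2}-e_{q+1}.$$
This settles all $q\ge5$.

For $q=2,3,4$, use the threshold $y_q$ in the table below. If $y\le y_q$, Lemma 4(c) gives $\Psi\ge\frac{1+\sqrt2}2-\lambda y_q$. If $y\ge y_q$, use (13): its first inequality with $m\ge5$ when $q=2$, and its last inequality when $q=3,4$.

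| $q$ | $y_q$ | $\Psi$ for $y\le y_q$ | $\Psi$ for $y\ge y_q$ | $e_{q+1}$ |
|---|---|---|---|---|
| 2 | $9/20$ | $>0.968$ | $>0.957$ | $<0.954$ |
| 3 | $1/3$ | $>1.030$ | $>1.026$ | $<1.025$ |
| 4 | $1/5$ | $>1.100$ | $>1.097$ | $<1.083$ |

In each case $\Psi>e_{q+1}$. ∎

**Proof that (2) is sufficient.** Put $s_j=t_j$ if $j\ge1$ and $n_{j-1}\ne0$, and put $s_j=2t_j$ otherwise. If $n_j=0$, then
$$s_{j+1}=2t_j/m_j\le t_j\le s_j .$$
In particular, $t_j\le\frac12$ at the first index of every run. We claim that
$$A_j-t_j+\phi(s_j)-\phi(s_{j+1})\ \ge\ \begin{cases}0,&n_j=0,\\ 2a+b\log(1+d_j),&j\text{ begins a run},\\ b\log(1+d_j),&\text{otherwise.}\end{cases}$$
The first case follows from the monotonicity of $\phi$. The second follows from (9) and (10). The third follows from (11) and $b\le1/\pi$.

Now sum over $j$ up to the highest nonzero digit. Since $\phi(s_0)=0$ and $\phi\ge0$, formula (6) yields $L_n\ge a\,v(n)+b\,W(n)$. ∎

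## 4. The upper bound and sharpness in Theorem 1

Put $\rho=m-1-p$. For every $m$-th root of unity $z$,
$$|Z(z)|-t\le|P_\rho(z)|+(2y-1)\,m\mathbf 1_{\{z=1\}}-(2t-1).$$
For $z\ne1$ this follows from (4). For $z=1$ both sides equal $p$.

Insert this into (6), with $\rho_j=m_j-1-n_j$. The last two terms become $(2t_{j+1}-1)D_{M_{j+1}}-(2t_j-1)D_{M_j}$, and they telescope over each run. Since $|2t_j-1|\le1$, we obtain the following form of the decomposition used in [2, 9]:
$$|D_n|\le\sum_{\text{runs }[i,k]}\big(D_{M_i}+D_{M_{k+1}}\big)+\sum_{n_j\ne0}D_{M_j}|P_{\rho_j}(r_j)|.\tag{14}$$

**Lemma 6.** *If $0\le\rho\le m-2$ and $d=\min\{\rho,m-\rho\}$, then $\mathbb E|P_\rho|\le\beta\log(1+d)$.*

*Proof.* If $d\le1$, then $\rho=d$ and $\mathbb E|P_\rho|=d$, so the claim holds. In general, $|P_\rho(z)|=|P_d(z)|$ for $z\ne1$. Hence
$$\mathbb E|P_\rho|\le\mathbb E|P_d|+1-2d/m.$$

Let $d=2$. The function $|1+e^{2\pi iu}|$ has integral $4/\pi$ and total variation $4$ on $[0,1]$. Thus $\mathbb E|P_2|\le4/\pi+4/m$, and $\mathbb E|P_\rho|\le1+4/\pi=\beta\log3$.

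For $d=3,4$, Parseval's identity gives $\mathbb E|P_\rho|\le1+\sqrt d<2\log(1+d)$.

Finally, write $|\ell|=\min\{\ell,m-\ell\}$ for $\ell\in\mathbb Z_m$. For every $d\ge1$ we have $|P_\rho(e^{2\pi i\ell/m})|\le h(\ell)$, where
$$h(0)=m,\qquad h(\ell)=\min\Big\{d,\frac m{2|\ell|}\Big\}\quad(\ell\ne0).$$
By monotonicity,
$$\frac1m\sum_\ell h(\ell)\le1+2\int_0^{1/2}\min\Big\{d,\frac1{2u}\Big\}\,du=2+\log d.\tag{15}$$
The function $\beta\log(1+d)-2-\log d$ is positive at $d=5$ and increasing afterwards. This covers $d\ge5$. ∎

Integrating (14) now gives $L_n\le v(n)+\beta W(n)$. This proves sufficiency in Theorem 1(ii).

**Necessity.** Each of the five conditions is forced by one family of examples, evaluated with (6).

1. Take $m_j\equiv2$ and repeat the digit pair $(1,0)$ $s$ times. Then $t_{2i+2}=(1+t_{2i})/4\to\frac13$, and $A_{2i}-t_{2i}=1-t_{2i}$. So $L_n/s\to\frac23$, while $v=2s$ and $W=0$. This forces $a\le\frac13$ in (i).

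2. Take $\mathbf m=(4,2,4,2,\dots)$ with the same digits, so that $n=(8^s-1)/7$. Then $t_{2i+2}=(1+t_{2i})/8\to\frac17$. So $L_n/s\to\frac12+\frac{\sqrt{50}}{14}-\frac17=\kappa$, while $v=2s$ and $W=s\log3$. This forces $2a+b\log3\le\kappa$ in (i).

3. Take $m_0=2k$ and $n=k$. Then $v=2$ and $W=\log k$. Since $|\sin(\pi\ell/2)|=\sin^2(\pi\ell/2)$, we have $L_n=\frac12+T_{2k}(k)\le\frac12+\frac1\pi(2+\log k)$. This forces $b\le\frac1\pi$ in (i).

4. Take $m_0=N$ and $n=N-1$. Then $L_n=2-2/N$, $v=2$ and $W=0$. This forces $a\ge1$ in (ii).

5. Take $m_j\equiv N\ge4$ and repeat the digit pair $(N-1,1)$ $s$ times. Then $v=2$ and $W=s\log3$. As $N\to\infty$, we have $t_{2i}\to0$ and $t_{2i+1}\to1$ for $i<s$. By (5), the contribution of each digit $N-1$ tends to $2$. The contribution of each digit $1$ tends to $\int_0^1|1+e^{2\pi iu}|\,du-1=\frac4\pi-1$. So (ii) requires $s(1+\frac4\pi)\le2a+bs\log3$ for every $s$. This forces $b\ge\beta$.

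Theorem 1 is proved. ∎

## 5. Proof of Theorem 2

Put
$$\gamma=\frac1{\sqrt3\log3}=0.52552\ldots,\qquad \nu=1-2\gamma\log2=0.27146\ldots,\qquad \chi(t)=\nu\min\{t,1-t\}.$$

**Proposition 7.** *In the notation of Section 2, with $x=p+t$,*
$$\Gamma+\chi(t)-\chi(y)\le\gamma\log m,\tag{16}$$
$$A+\chi(t)\le1+\gamma\log x\qquad(p\ge1).\tag{17}$$

We first deduce the theorem. Let $J$ be the index of the highest nonzero digit, so that $n=M_J(n_J+t_J)$. By (6), (16) and (17),
$$L_n=\sum_{j<J}\Gamma_j+A_J\le\gamma\log M_J+\chi(t_J)+A_J\le1+\gamma\log n .$$
For $\mathbf m=(2,3,3,\dots)$ and $n=3^k$, we have $n_0=\dots=n_k=1$ and $t_1=\dots=t_k=\frac12$. Then $A_0=1$ and $A_j=\frac12+\frac1{\sqrt3}$ for $1\le j\le k$. Hence $L_n=1+k/\sqrt3$, which is equality.

*Proof of Proposition 7.* **Reductions.** For fixed $m$ and $p$, the left side minus the right side of each inequality is convex in $t$ on $[0,\frac12]$ and on $[\frac12,1]$. So we may assume that $2x$ is an integer.

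By (4), the substitution $(p,t)\mapsto(m-1-p,1-t)$ preserves $\Gamma$. It therefore preserves (16), and it replaces $y$ by $1-y$.

Put $\eta(y)=1-y+\gamma\log y$. Inequality (17) is exactly (16) with $\chi(y)$ replaced by $\eta(y)$. The concave function $\eta$ agrees with $\chi$ at $\frac12$ and at $1$, so (16) implies (17) when $y\ge\frac12$. It is thus enough to prove both inequalities when
$$m\ge2x,\qquad t\in\{0,\tfrac12\}.$$

In this range $\chi(y)=\nu y$. The concave function $\eta(y)-\nu y$ vanishes at $\frac12$ and is negative at $\frac13$. Its maximum, attained at $\gamma/(1+\nu)$, is less than $0.011$. Consequently:

- (17) implies (16) if $y\le\frac13$ or $y=\frac12$;
- (17) with $0.989$ in place of $1$ implies (16) for every $y\le\frac12$.

**The cases $x\le\frac32$.** The case $x=0$ is trivial. For $x=\frac12$, (16) reads $\frac{1+\nu}2(1-\frac1m)\le\gamma\log m$. This holds at $m=2$, and $(1-\frac1m)/\log m$ is decreasing. For $x=1$, (17) is an equality, and $y=\frac12$ or $y\le\frac13$.

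For $x=\frac32$ we have $m\ge3$ and $|Z|=F(\operatorname{Re}z)$, where $F(c)=\sqrt{5/4+c}$. Let $Q$ be the quadratic polynomial that agrees with $F$ at $1$ and agrees with it to first order at $-\frac12$. Since $F'''>0$, the interpolation remainder gives
$$F(c)-Q(c)=\tfrac16F'''(\xi)\big(c+\tfrac12\big)^2(c-1)\le0\qquad(|c|\le1).$$
The average $\mathbb EQ(\operatorname{Re}z)$ is the same for all $m\ge3$, and for $m=3$ it equals $\frac12+\frac1{\sqrt3}$. Thus $A\le\frac12+\frac1{\sqrt3}$, which is exactly (17). This implies (16) unless $m=4$. For $m=4$, the left side of (16) is $(1+2\sqrt5+\nu)/8<0.72<\gamma\log4$.

**The cases $x\ge2$.** Put $\tau=t(1-t)\in\{0,\frac14\}$. Let $c=0.989$ if $t=0$, and $c=0.853$ if $t=\frac12$. Since $c+\chi(t)\le0.989$, it suffices to prove
$$A\le c+\gamma\log x.\tag{18}$$
As in the Carlson–Beurling inequality, we use Cauchy–Schwarz with a positive weight $w$:
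$$A^2\le\mathbb E(w|Z|^2)\,\mathbb E(1/w).$$

First take $w=|1-rz|^2=(1-r)^2+r|1-z|^2$, with $0<r<1$. Parseval's identity and (3) give $\mathbb E|Z|^2=x-\tau$ and $\mathbb E|(1-z)Z|^2=2-2\tau$. The series for the Poisson kernel evaluates $\mathbb E(1/w)$. We obtain
$$A^2\le\big((1-r)^2(x-\tau)+2r(1-\tau)\big)\frac{1+r^m}{(1-r^2)(1-r^m)}.$$
With $r=\frac13$ and $m\ge4$, this gives $A<1.34$ for $x=2$ and $A<1.32$ for $x=\frac52$. The right sides of (18) exceed $1.35$ and $1.33$, respectively.

For $3\le x\le8$, take $r=\frac12$. Since $m\ge6$,
$$A^2\le\tfrac{65}{189}(x+4-5\tau).$$
For fixed $\tau$, this bound is linear in $x$, whereas $(c+\gamma\log x)^2$ is concave. So it suffices to compare them at the endpoints:

| $(x,\tau)$ | $(3,0)$ | $(8,0)$ | $(3,\frac14)$ | $(8,\frac14)$ |
|---|---|---|---|---|
| $\frac{65}{189}(x+4-5\tau)$ | $<2.41$ | $<4.13$ | $<1.98$ | $<3.70$ |
| $(c+\gamma\log x)^2$ | $>2.45$ | $>4.33$ | $>2.04$ | $>3.78$ |

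Finally, let $x\ge\frac{17}2$. Then $m\ge17$ and $\varepsilon:=1/(2x)\le\frac1{17}$. Take
$$w(1)=\varepsilon+\frac\pi{4m},\qquad w(e^{2\pi i\ell/m})=\varepsilon+\sin\frac{\pi\ell}m\quad(1\le\ell<m).$$
For each $\ell$, including $\ell=0$, the value of $w$ is at least the mean of $\varepsilon+|\sin\pi u|$ over $|u-\ell/m|\le1/(2m)$. By Jensen's inequality,
$$\mathbb E\frac1w\le\int_0^1\frac{du}{\varepsilon+\sin\pi u}=\frac2{\pi\sqrt{1-\varepsilon^2}}\log\frac{1+\sqrt{1-\varepsilon^2}}\varepsilon\le0.638\log(4x).$$

Next, $|Z|^2=(1-t)|P_p|^2+t|P_{p+1}|^2-\tau$. Therefore
$$\mathbb E(w|Z|^2)=\varepsilon(x-\tau)+\frac\pi4y^2+(1-t)T_m(p)+tT_m(p+1)-\tau T_m(1).$$
Apply (7), (8), the concavity of the logarithm, the convexity of the square, and $y\le\frac12$. This gives
$$\mathbb E(w|Z|^2)\le\frac12+\frac\pi{12}y^2+\frac{2+\log x}\pi-0.634\tau\le\frac{\log x}\pi+1.203-0.634\tau .$$
Since $\sqrt{UV}\le\frac35U+\frac5{12}V$, we conclude that
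$$A\le0.457\log x+1.091-0.38\tau\le c+0.143+0.457\log x .$$
This proves (18), because $(\gamma-0.457)\log\frac{17}2>0.146$. ∎

## 6. Proof of Theorem 3

We replace the martingale maximal function used in [9] by a maximal function over arcs in the cyclic factors. Such arcs are a standard tool on unbounded Vilenkin groups; see Young [11]. With $|x_j|=\min\{x_j,m_j-x_j\}$, put
$$B_{j,k}=\{x\in I_j:|x_j|\le k\}\quad(0\le k\le m_j/2),\qquad \mathcal Mf(x)=\sup_{j,k}\frac1{\mu(B_{j,k})}\int_{x+B_{j,k}}|f|\,d\mu .$$
These sets are symmetric and totally ordered by inclusion, and each satisfies $\mu(B+B+B)\le3\mu(B)$.

From a finite family of their translates, choose disjoint ones greedily, largest first. The triples of the chosen sets cover the whole family. Applying this to finite covers of compact subsets of $\{\mathcal Mf>u\}$ gives
$$\mu\{\mathcal Mf>u\}\le3\|f\|_1/u.\tag{19}$$

**Upper bounds.** In the last sum of (14), the terms with $d_j=0$ vanish. In each other term, replace $|P_{\rho_j}(r_j)|$ by its majorant $h(x_j)$ from the proof of Lemma 6.

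Since $h$ is nonincreasing in $|x_j|$, the resulting majorant of $|D_n|$ is a nonnegative combination of indicators of the sets $B_{j,k}$. By (15) and the inequality $2+\log d\le3\log(1+d)$ for $d\ge1$, its integral is at most $v(n)+3W(n)$. Hence
$$|S_nf|\le\big(v(n)+3W(n)\big)\mathcal Mf .$$

Clearly $v+3W\le3V_{\log}$. Theorem 1(i) with $(a,b)=(\frac1{3\pi},\frac1\pi)$ also gives $v(n)+3W(n)\le3\pi L_n$. Together with (19), these bounds give the weak type constants $9K$ and $9\pi$.

For every Vilenkin polynomial $P$ we have $S_nP=P$ for large $n$. Since $L_n\ge1$,
$$\limsup_{n\to\infty}\frac{|S_nf-f|}{L_n}\le3\pi\,\mathcal M(f-P)+|f-P| .$$
Letting $P\to f$ in $L_1$ and using (19) shows that the left side vanishes almost everywhere.

**Lower bound.** We use a Riesz product, as in Schipp's divergence construction for Walsh series (see [8]). Put
$$s=\lfloor K/2\rfloor-2,\qquad N=2s,\qquad n=\sum_{i<s}(m_{2i}-1)M_{2i}<M_N .$$
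Then $V_{\log}(n)=v(n)=2s$, and $L_n\ge2s/3$ by Theorem 1.

Take $g$ to be the real or the imaginary part of $\overline{\operatorname{sgn}D_n(-x)}$, chosen so that $|S_ng(0)|\ge L_n/2$. Then $g$ is real, $|g|\le1$, and $g$ is constant on the cosets of $I_N$. Let $\xi_k$, $N\le k<N+M_N$, be representatives of these cosets. Put
$$g_k=g(\cdot-\xi_k),\qquad f=\prod_{k=N}^{N+M_N-1}\big(1+g_k\operatorname{Re}r_k\big).$$
Then $f\ge0$ and $\|f\|_1=1$.

Averaging $f\overline{r_k}$ over the coordinates $x_N,x_{N+1},\dots$ gives $c_kg_k$, where $c_k=1$ if $m_k=2$ and $c_k=\frac12$ otherwise. Hence
$$S_{M_k+n}f-S_{M_k}f=r_kS_n(f\overline{r_k})=c_kr_kS_ng_k .$$
On $\xi_k+I_N$, this has modulus at least $L_n/4$. Both $M_k$ and $M_k+n$ have logarithmic variation at most $2s+2+\log3\le K$. Therefore, at every point of $G$,
$$S_K^*f\ge\frac{L_n}8\ge\frac s{12}\ge\frac{K-6}{24}.$$
This completes the proof. ∎
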